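\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}

\title[Pre-images and periodic points of correspondences]{Pre-images and periodic points of holomorphic correspondences on Riemann surfaces}
\author{Claude}
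\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a holomorphic correspondence on a compact Riemann surface whose two degrees are equal to $d\geq 2$. Assume only that $f$ preserves no probability measure. We show that the pre-images of a point equidistribute towards a canonical measure $\mu^+$ exactly when the point lies outside the orbit of a finite exceptional set. We also show that $f$ has asymptotically $d^n$ repelling and $d^n$ attracting points of period $n$, which equidistribute exponentially fast towards $\mu^+$ and towards the canonical measure $\mu^-$ of $f^{-1}$ respectively. This settles two questions of Dinh, Kaufmann and Wu under a hypothesis weaker than theirs. The new hypothesis is necessary in a precise sense.
\end{abstract}

\maketitle

\section{Introduction and Main results}

Throughout, $X$ is a compact connected Riemann surface and $f$ is a \emph{holomorphic correspondence} on $X$, that is, a multi-valued map whose graph is an effective $1$-cycle $\Gamma=\sum\Gamma_i$ in $X\times X$ with no horizontal or vertical component. We work on the disjoint union $Y$ of the normalizations of the $\Gamma_i$, a multiple component being repeated. The two projections induce ramified coverings $\pi_1,\pi_2:Y\to X$ of degrees $d_1,d_2$, and
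$$f=\pi_2\circ\pi_1^{-1},\qquad f^{-1}=\pi_1\circ\pi_2^{-1},\qquad f^*=(\pi_1)_*\pi_2^*,\qquad f_*=(\pi_2)_*\pi_1^*.$$
Fibers and pull-backs of measures always take local degrees into account. The \emph{critical values} of $f$ are those of $\pi_2$. They form a finite set $B$.

For $d_1\neq d_2$ the equidistribution theory resembles that of rational maps, see \cite{D05,DS06}. In this paper $d_1=d_2=d\geq2$. Modular correspondences belong to this case and were treated in \cite{CO,D13}. The closest work to ours is by Dinh, Kaufmann and Wu \cite{DKW}. They call $f$ \emph{weakly modular} if two probability measures $m_1,m_2$ on $X$ have the same pull-back to the graph under the first and second projections respectively. For $f$ not weakly modular, they construct canonical measures $\mu^\pm$. If in addition no critical value is periodic, they prove that the pre-images of every point equidistribute exponentially fast towards $\mu^+$.

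They leave two questions open. Do pre-images equidistribute, in general, for all points outside the orbit of an exceptional set? Are half of the periodic points repelling and distributed like $\mu^+$, and the other half attracting and distributed like $\mu^-$? Luo \cite{Luo} has since proved that the normalized graphs of the iterates converge exponentially fast, and records the problem of periodic points as open. Matus de la Parra \cite{Mat} proved equidistribution of pre-images and of periodic points for a family of weakly modular correspondences, the matings of Bullett and Penrose \cite{BP}, by a reduction to quadratic maps.

We answer both questions for a larger class than that of \cite{DKW}. Say that $f$ \emph{preserves} a measure $m$ on $X$ if
$$\pi_1^*m=\pi_2^*m\quad\text{on } Y,$$
and that $f$ is \textbf{non-elementary} if it preserves no probability measure. Preserved measures were considered by Bella\"iche \cite{Bel}. Taking $m_1=m_2$, we see that a non-weakly modular correspondence is non-elementary. The converse fails: all the correspondences of \cite{Mat} are non-elementary, see Example \ref{ex:BP}. Since $f$ is non-elementary if and only if $f^{-1}$ is, each statement below has a counterpart for $f^{-1}$.

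\begin{theorem}\label{t:measures}
Let $f$ be non-elementary. There are probability measures $\mu^\pm$ without atoms such that $f^*\mu^+=d\,\mu^+$, $f_*\mu^-=d\,\mu^-$ and, for every smooth $(1,1)$-form $\alpha$ of integral $1$,
$$d^{-n}(f^n)^*\alpha\to\mu^+\qquad\text{and}\qquad d^{-n}(f^n)_*\alpha\to\mu^-,$$
exponentially fast on Lipschitz test functions.
\end{theorem}

The next result makes no assumption on the critical values.

\begin{theorem}\label{t:preimages}
Let $f$ be non-elementary. Among the finite sets $E\subset X$ with $f^{-1}(E)\subset E$ there is a largest one, $\cE$, possibly empty. Put $\cO:=\bigcup_{n\geq0}f^n(\cE)$.
\begin{enumerate}
\item We have $d^{-n}(f^n)^*\delta_a\to\mu^+$ if and only if $a\notin\cO$. More precisely, for every $a\in X$ the mass that $d^{-n}(f^n)^*\delta_a$ gives to $\cE$ increases to a limit $\theta(a)$, and its restriction to $X\setminus\cE$ converges to $(1-\theta(a))\mu^+$.
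\item If $\cE=\varnothing$, there is $0<\lambda<1$ such that for $0<\beta\leq1$, $\varphi\in\mathcal C^\beta$, $a\in X$ and $n\geq0$,
\begin{equation}\label{e:speed}
\big|\lp d^{-n}(f^n)^*\delta_a-\mu^+,\varphi\rp\big|\leq A_\beta\lambda^{\beta n}\|\varphi\|_{\mathcal C^\beta},
\end{equation}
with $A_\beta$ independent of $a$, $n$ and $\varphi$.
\item In general, \eqref{e:speed} holds for all $a$ outside a set of Hausdorff dimension zero, with $A_\beta$ depending on $a$.
\end{enumerate}
\end{theorem}

By (1), the condition in (2) is necessary. A non-empty $\cE$ contains a periodic critical value, so (2) includes \cite[Theorem 1.2]{DKW}. The set removed in (3) cannot be replaced by $\cO$: outside $\cO$, the convergence may be arbitrarily slow (Example \ref{ex:slow}).

Let $\Gamma_n$ be the graph of $f^n$ and $\Delta$ the diagonal. An \emph{isolated periodic point} of period $n$ is an irreducible germ of $\Gamma_n$ at a point $(p,p)$ which is not contained in $\Delta$. We denote it by $p$, and count it with its multiplicity in $\Gamma_n$ times its intersection number with $\Delta$. Its \emph{multiplier} is the slope of its tangent line, possibly infinite. It is \emph{repelling} or \emph{attracting} if the multiplier has modulus $>1$ or $<1$ respectively, and \emph{regular} if the germ is the graph of a local biholomorphism.

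\begin{theorem}\label{t:periodic}
Let $f$ be non-elementary, and let $\mathrm{Rep}_n$ and $\mathrm{Att}_n$ be the families of repelling and attracting points of period $n$. There is $0<\lambda<1$ such that for $0<\beta\leq1$, $\varphi\in\mathcal C^\beta$ and $n\geq1$,
$$\Big|\frac1{d^n}\sum_{p\in \mathrm{Rep}_n}\varphi(p)-\lp\mu^+,\varphi\rp\Big|+\Big|\frac1{d^n}\sum_{p\in \mathrm{Att}_n}\varphi(p)-\lp\mu^-,\varphi\rp\Big|\leq A_\beta\lambda^{\beta n}\|\varphi\|_{\mathcal C^\beta},$$
with $A_\beta$ independent of $n$ and $\varphi$. With $O(\lambda^nd^n)$ exceptions, each isolated periodic point of period $n$ is regular, and either lies in $\supp\mu^+$ with a multiplier of modulus at least $\lambda^{-n}$, or lies in $\supp\mu^-$ with a multiplier of modulus at most $\lambda^n$.
\end{theorem}

Our last result explains in what sense the hypothesis cannot be weakened. Property (S) below is the estimate on which \cite{DKW} rests. It suffices to define $\mu^+$, see Proposition \ref{p:mu}.

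\begin{theorem}\label{t:converse}
The correspondence $f$ is non-elementary if and only if it has both of the following properties.
\begin{enumerate}
\item[(S)] There are $A>0$ and $0<\rho<1$ such that $\|\nabla (d^{-n}(f^n)_*h)\|_{L^2}\leq A\rho^n\|\nabla h\|_{L^2}$ for all Lipschitz functions $h$ and all $n\geq0$.
\item[(R)] The support of $\mu^+$ contains a regular repelling periodic point.
\end{enumerate}
\end{theorem}

We do not classify the elementary correspondences, and we make no attempt to optimize $\lambda$.

The alternative between an invariant measure and contraction is familiar from random dynamics, see Furstenberg \cite{Fur}, Deroin--Kleptsyn \cite{DK} and, for its spectral form, Shalom \cite{Sha}. We obtain it by letting $f$ act on half-densities rather than on $(1,0)$-forms as in \cite{DKW}. For Theorem \ref{t:preimages} we borrow from \cite{DKW,DS10} the idea of combining an exponential integral estimate with a \L ojasiewicz inequality. We apply it to random backward orbits stopped near a finite set. For Theorem \ref{t:periodic} we follow Lyubich \cite{Lyu} and Briend--Duval \cite{BD} in producing repelling points from contracting inverse branches and comparing with the total count; see \cite{dTDK} for an exponential rate in the case of endomorphisms. The new difficulty is that the ramification of $f^n$ can be of order $nd^n$, so that a disc of fixed size need not carry many inverse branches. We use discs adapted to the ramification, possibly of doubly exponentially small radius, and we close orbits in two steps.

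\section{Preliminary results}

Fix a conformal metric on $X$ of diameter at most $1$, and let $\omega$ be its area form, normalized to have mass $1$. We write $D(a,r)$ for the open disc, $cD$ for the disc concentric with $D$ of $c$ times its radius, and $|\tau'|$ for the norm of the derivative of a holomorphic map $\tau$. By convention $\dist(x,\varnothing)=1$. The symbols $\lesssim$ and $O(\cdot)$ hide constants which depend only on $f$ and the metric, unless otherwise stated.

\subsection*{Iterates and inverse branches}
Let $Y_n$ be the normalization of the curve
$$\big\{(\gamma_1,\dots,\gamma_n)\in Y^n:\ \pi_1(\gamma_k)=\pi_2(\gamma_{k+1})\text{ for }1\leq k<n\big\}.$$
We keep the notation $\pi_1,\pi_2$ for the maps $\pi_1(\gamma_n)$ and $\pi_2(\gamma_1)$ from $Y_n$ to $X$. They have degree $d^n$, and $(\pi_1,\pi_2)$ pushes $Y_n$ forward to the cycle $\Gamma_n$. By the projection formula, counting isolated periodic points amounts to counting the isolated solutions of $\pi_1=\pi_2$ on $Y_n$ with their vanishing orders. Note that $Y_{k+l}$ is the normalization of the fiber product $\{(\gamma,\gamma')\in Y_k\times Y_l:\pi_1(\gamma)=\pi_2(\gamma')\}$.

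An \emph{inverse branch} of $f^n$ on a disc $D$ is a holomorphic section $s:D\to Y_n$ of $\pi_2$. We refer to it by the map $\tau=\pi_1\circ s$, but distinct sections count as distinct branches. Their images in $Y_n$ are disjoint.

\begin{lemma}\label{l:ram}
The ramification divisors $\Ram\pi_1$ and $\Ram\pi_2$ on $Y_n$ have degree $O(nd^n)$. If the part of $\Ram\pi_2$ above a simply connected disc $D$ has degree $r$, then $f^n$ has at least $d^n-2r$ inverse branches on $D$.
\end{lemma}

\begin{proof}
Let $r_n$ be the degree of $\Ram\pi_2$ on $Y_n$. The map $Y_{n+1}\to Y_n$ forgetting $\gamma_{n+1}$ has degree $d$ and is ramified only above $\pi_1^{-1}(B)$, a set of at most $d^n\#B$ points. So $r_{n+1}\leq dr_n+d^{n+1}\#B$, and $r_n\leq nd^n\#B$. By the Riemann--Hurwitz formula, $\Ram\pi_1$ has the same degree. The same formula shows that a component of $\pi_2^{-1}(D)$ of degree $k\geq2$ over $D$ carries ramification at least $k-1\geq k/2$. The other components are inverse branches.
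\end{proof}

We need the following form of the \L ojasiewicz inequality.

\begin{lemma}\label{l:loja}
There is $C_0\geq1$ such that, for all $y,y'\in X$, one can write $f^{-1}(y)=\{x_1,\dots,x_d\}$ and $f^{-1}(y')=\{x'_1,\dots,x'_d\}$ with
$$\dist(x_j,x_j')\leq C_0\min\Big\{\dist(y,y')^{1/d},\ \frac{\dist(y,y')}{\dist(y,B)}\Big\}.$$
\end{lemma}

\begin{proof}
We may assume that $y,y'$ lie in one of finitely many charts above which $\pi_2$ is, on each component, of the form $t\mapsto t^p$. Here $p\leq d$, and $p>1$ only if the center of the chart is in $B$. Take $t$ with $t^p=y$, let $t'$ be the $p$-th root of $y'$ closest to $t$, and match $\zeta t$ with $\zeta t'$ for $\zeta^p=1$. Then
$$|y-y'|=\prod_{\zeta^p=1}|t-\zeta t'|\gtrsim|t-t'|\max(|t|,|t'|)^{p-1}.$$
This gives $|t-t'|\lesssim|y-y'|^{1/p}$ and $|t-t'|\lesssim|y-y'|\,|y|^{-(p-1)/p}$. As $\pi_1$ is Lipschitz, the lemma follows.
\end{proof}

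\subsection*{Action on half-densities}
Let $\tau_1,\dots,\tau_d$ be the local inverse branches of $f$ outside $B$. Define
$$\Lambda h:=\frac1df_*h=\frac1d\sum_jh\circ\tau_j\qquad\text{and}\qquad Tu:=\frac1d\sum_j|\tau_j'|\,u\circ\tau_j .$$
The operator $\Lambda$ preserves continuous functions on $X$. By the chain rule, $\Lambda^n$ and $T^n$ are the corresponding operators for $f^n$.

Choose an area form $\Omega$ on $Y$ and write $\pi_k^*\omega=J_k^2\,\Omega$ with $J_k\geq0$. The operators
$$U_ku:=d^{-1/2}J_k\cdot u\circ\pi_k,\qquad k=1,2,$$
are isometries from $L^2(\omega)$ into $L^2(\Omega)$. Since $J_1/J_2$ is the norm of the derivative of the inverse branch, a change of variables gives
\begin{equation}\label{e:T}
\lp Tu,v\rp_{L^2}=\lp U_1u,U_2v\rp_{L^2}.
\end{equation}
Hence $\|T\|\leq1$ on $L^2(\omega)$, and the operator associated with $f^{-1}$ is the adjoint of $T$.

\subsection*{Sobolev estimates}
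Let $\mathcal H$ be the space of continuous real functions on $X$ which are locally Lipschitz outside a finite set and have gradient in $L^2$. It is contained in $W^{1,2}$. Write $\bar h:=\int h\,\omega$. We use the Poincar\'e inequality $\|h-\bar h\|_{L^2}\lesssim\|\nabla h\|_{L^2}$ and the Moser--Trudinger inequality \cite{Mos}: there are $c,C>0$ such that $\int e^{c(h-\bar h)^2}\omega\leq C$ whenever $\|\nabla h\|_{L^2}\leq1$. By Jensen's inequality, the latter implies that for each disc $D$ of radius $e^{-t}$, $t\geq1$,
\begin{equation}\label{e:MT}
\frac1{\omega(D)}\int_D|h-\bar h|\,\omega\lesssim t^{1/2}\|\nabla h\|_{L^2}.
\end{equation}

\begin{lemma}\label{l:sob}
For $h\in\mathcal H$ we have $\Lambda h\in\mathcal H$, $|\nabla\Lambda h|\leq T|\nabla h|$ a.e., and $|\overline{\Lambda h}-\bar h|\lesssim\|\nabla h\|_{L^2}$.
\end{lemma}

\begin{proof}
The first two assertions follow from the chain rule and $\|T\|\leq1$. For the third, assume $\bar h=0$. Fix a small disc $V$ on which the $d$ inverse branches exist and are injective, with derivatives bounded from below. Then $\int_V|\Lambda h|\,\omega\lesssim\int|h|\,\omega\lesssim\|\nabla h\|_{L^2}$. Also $\int_V|\Lambda h-\overline{\Lambda h}|\,\omega\lesssim\|\nabla\Lambda h\|_{L^2}\leq\|\nabla h\|_{L^2}$. Adding these gives the estimate.
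\end{proof}

For a non-empty finite set $S$ and $\ell\geq1$, define
$$\psi_{S,\ell}:=\min\Big\{1,\Big(\frac2\ell\log\frac1{\dist(\cdot,S)}-1\Big)^+\Big\}.$$
This function equals $1$ where $\dist(\cdot,S)\leq e^{-\ell}$ and vanishes where $\dist(\cdot,S)\geq e^{-\ell/2}$. A computation in polar coordinates gives, with a constant depending on $\#S$,
\begin{equation}\label{e:cutoff}
\|\psi_{S,\ell}\|_{L^2}+\|\nabla\psi_{S,\ell}\|_{L^2}\lesssim\ell^{-1/2}\qquad\text{and}\qquad\Lip\psi_{S,\ell}\leq2e^\ell.
\end{equation}

It is enough to prove the estimates of Theorems \ref{t:preimages} and \ref{t:periodic} for Lipschitz functions. Indeed, a function of $\mathcal C^\beta$ norm $1$ is uniformly $O(\lambda^{\beta n})$-close to a function of Lipschitz norm $O(\lambda^{(\beta-1)n})$, and all the measures involved have bounded mass.

\section{Non-elementary correspondences}

The hypothesis enters our proofs only through the following result.

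\begin{proposition}\label{p:gap}
If $f$ is non-elementary, there is $0<\rho<1$ such that $\|T^n\|\lesssim\rho^n$ on $L^2(\omega)$. In particular, $f$ and $f^{-1}$ satisfy {\rm(S)}.
\end{proposition}

\begin{proof}
Otherwise $T$ has a spectral value of modulus $1$. It lies on the boundary of the spectrum, so it is an approximate eigenvalue. Thus there are unit vectors $v_j$ with $|\lp Tv_j,v_j\rp|\to1$. Put $u_j:=|v_j|$. As $|Tv_j|\leq Tu_j$, we get $\lp Tu_j,u_j\rp\to1$, and \eqref{e:T} yields $\|U_1u_j-U_2u_j\|_{L^2}\to0$.

Consider the probability measures $m_j:=u_j^2\omega$. We have $\pi_k^*m_j=d\,(U_ku_j)^2\Omega$. By the Cauchy--Schwarz inequality, the total variation of $\pi_1^*m_j-\pi_2^*m_j$ is at most $2d\,\|U_1u_j-U_2u_j\|_{L^2}$, which tends to $0$. The operators $\pi_k^*$ are weakly continuous on measures, because $(\pi_k)_*$ preserves continuous functions. So $f$ preserves any cluster value of $(m_j)$, a contradiction. The last assertion follows from Lemma \ref{l:sob}.
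\end{proof}

\subsection*{Construction of $\mu^\pm$}
The construction is that of \cite{DKW}. We include it because we need estimates at all scales.

\begin{proposition}\label{p:mu}
Assume {\rm(S)}. There is a probability measure $\mu^+$ with $f^*\mu^+=d\,\mu^+$ such that, for $h$ Lipschitz, $n\geq0$ and $D$ a disc of radius $e^{-t}$ with $t\geq1$,
\begin{align}
\|\Lambda^nh-\lp\mu^+,h\rp\|_{L^2}&\lesssim\rho^n\|\nabla h\|_{L^2},\label{e:L2}\\
\frac1{\omega(D)}\int_D|\Lambda^nh-\lp\mu^+,h\rp|\,\omega&\lesssim t^{1/2}\rho^n\|\nabla h\|_{L^2}.\label{e:avg}
\end{align}
Moreover, with a constant depending on $\#S$,
\begin{equation}\label{e:atom}
\lp\mu^+,\psi_{S,\ell}\rp\lesssim\ell^{-1/2}.
\end{equation}
In particular $\mu^+(D(a,e^{-\ell}))\lesssim\ell^{-1/2}$ uniformly in $a$, and $\mu^+$ has no atoms.
\end{proposition}

\begin{proof}
By Lemma \ref{l:sob} and (S), the means $c_n$ of $\Lambda^nh$ satisfy $|c_{n+1}-c_n|\lesssim\rho^n\|\nabla h\|_{L^2}$. So the probability measures $d^{-n}(f^n)^*\omega$ converge to a measure $\mu^+$, necessarily invariant, and $|c_n-\lp\mu^+,h\rp|\lesssim\rho^n\|\nabla h\|_{L^2}$. Applying the Poincar\'e inequality and \eqref{e:MT} to $\Lambda^nh$ gives \eqref{e:L2} and \eqref{e:avg}. Finally, \eqref{e:atom} follows from \eqref{e:cutoff} and \eqref{e:L2} with $n=0$.
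\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:measures}]
We have $\lp d^{-n}(f^n)^*\alpha,h\rp=\lp\alpha,\Lambda^nh\rp$. So it suffices to apply Propositions \ref{p:gap} and \ref{p:mu} to $f$ and to $f^{-1}$.
\end{proof}

\begin{example}[Bullett--Penrose correspondences]\label{ex:BP}
Let $Q(z)=z^3-3z$, and let $\Cov$ be the correspondence on $\mathbb P^1$ given by $(Q(z)-Q(w))/(z-w)=0$. Let $J$ be a M\"obius involution fixing $1$, and put $f:=J\circ\Cov$. The parameters studied in \cite{Mat} satisfy the Klein combination condition: there are open sets $V,W$ with
$$V\cap\Cov(V)=\varnothing,\qquad W\cap J(W)=\varnothing,\qquad V\cup W=\mathbb P^1\setminus\{1\}.$$
Such an $f$ is weakly modular \cite[Theorem 1.1]{Mat}. We show that it is non-elementary.

Here $Y$ is the curve of ordered fibers $(z_1,z_2,z_3)$ of $Q$, a Galois covering of $\mathbb P^1$ with group $S_3$, and $\pi_1=z_1$, $\pi_2=J\circ z_2$. Suppose that $f$ preserves a probability measure $m$. Then $z_1^*m=z_2^*J^*m$ is invariant by two transpositions, hence by $S_3$. So $m=J^*m=\frac13Q^*\nu$ for a probability measure $\nu$. Since $Q^{-1}(-2)=\{1,1,-2\}$, we have $\kappa:=m(\{1\})=\frac23\nu(\{-2\})$.

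The point $-2$ is not in $V$. Otherwise a punctured neighborhood of $1$ would avoid $V$ and so lie in $W$, which is impossible as $J(1)=1$. Moreover, $Q$ is injective and unramified on $V$. Hence
$$m(V)\leq\tfrac13\big(1-\nu(\{-2\})\big)=\tfrac13-\tfrac\kappa2\qquad\text{and}\qquad m(W)\leq\tfrac12(1-\kappa).$$
This contradicts $m(V\cup W)=1-\kappa$.
\end{example}

\section{Equidistribution of pre-images}\label{s:pre}

In this section we prove Theorem \ref{t:preimages}, assuming only (S). Consider the Markov chain in which $x_0=a$ and $x_{k+1}$ is chosen uniformly among the $d$ points of $f^{-1}(x_k)$. Denote its law and expectation by $\PP_a$ and $\EE_a$. The law of $x_n$ is $d^{-n}(f^n)^*\delta_a$, and $\EE_a[\varphi(x_n)]=\Lambda^n\varphi(a)$. A point $b$ is \emph{transient} if the chain started at $b$ returns to $b$ with probability less than $1$. In that case, the expected number of visits to $b$ is bounded independently of the starting point.

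\subsection*{Stopped backward orbits}
Fix a finite set $S$, possibly empty, such that \emph{every point of $B\setminus S$ is transient}. In this subsection constants may depend on $S$. For $\ell\geq1$, define
$$\sigma_\ell:=\min\{k\geq0:\ \dist(x_k,S)\leq e^{-\ell}\}\in\mathbb N\cup\{\infty\}.$$

\begin{lemma}\label{l:visits}
Given $\epsilon>0$, there are $0<\delta<1/2$ and $C,c>0$ such that the number $v_n$ of indices $k<n$ with $\dist(x_k,B\setminus S)<\delta$ satisfies $\PP_a(v_n>\epsilon n)\leq Ce^{-cn}$ for all $a$ and $n$.
\end{lemma}

\begin{proof}
By transience, there is $N$ such that $\sum_{k<N}\Lambda^k\mathbf 1_{B\setminus S}<\epsilon N/2$ on $X$. The continuous functions $h_\delta:=\min\{1,(2-\delta^{-1}\dist(\cdot,B\setminus S))^+\}$ decrease to $\mathbf 1_{B\setminus S}$ as $\delta\searrow0$. So the compact sets $\{\sum_{k<N}\Lambda^kh_\delta\geq\epsilon N/2\}$ are nested with empty intersection, and one of them is empty. For this $\delta$, we have $\EE_a[v_N]\leq\epsilon N/2$ for all $a$. As $0\leq v_N\leq N$, convexity gives $\EE_a[2^{v_N/N}]\leq1+\epsilon/2\leq e^{\epsilon/2}$. By the Markov property,
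$$\PP_a(v_n>\epsilon n)\leq2^{-\epsilon n/N}e^{\epsilon\lceil n/N\rceil/2}.$$
The lemma follows because $\log2>1/2$.
\end{proof}

\begin{proposition}\label{p:stopped}
There is $0<\lambda<1$ such that, for all $a\in X$, $n\geq0$, $\ell\geq1$ and all Lipschitz functions $\varphi\geq0$,
$$\EE_a\big[\varphi(x_n)\mathbf 1_{\{\sigma_\ell\geq n\}}\big]\leq\lp\mu^+,\varphi\rp+O(\lambda^n)\Big(\|\varphi\|_\infty+\ell^{1/2}\|\nabla\varphi\|_{L^2}+e^{-\ell}\Lip\varphi\Big).$$
\end{proposition}

\begin{proof}
Choose $\epsilon>0$ with $\rho\,d^{\epsilon/2}<1$, and take $\delta$ from Lemma \ref{l:visits}. Put
$$c_0:=\log(C_0/\delta)\qquad\text{and}\qquad t:=d^{\epsilon n}(n+1)(\ell+c_0+1).$$
Let $a'\in D:=D(a,e^{-t})$. We couple the chains $(x_k)$ and $(x_k')$ started at $a$ and $a'$ by using at each step the matching of Lemma \ref{l:loja}. Let $t_k:=-\log\dist(x_k,x'_k)$. We always have $t_{k+1}\geq t_k/d-c_0$. If $k<\sigma_\ell$ and $\dist(x_k,B\setminus S)\geq\delta$, then $\dist(x_k,B)\geq\delta e^{-\ell}$, and so $t_{k+1}\geq t_k-\ell-c_0$. Therefore, on the event $\{\sigma_\ell\geq n,\ v_n\leq\epsilon n\}$,
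$$t_n\geq d^{-v_n}t-n(\ell+c_0)\geq\ell+n.$$
On this event, $\varphi(x_n)\leq\varphi(x_n')+e^{-\ell-n}\Lip\varphi$. Since $\varphi\geq0$, we deduce
$$\EE_a\big[\varphi(x_n)\mathbf 1_{\{\sigma_\ell\geq n\}}\big]\leq\Lambda^n\varphi(a')+e^{-\ell-n}\Lip\varphi+Ce^{-cn}\|\varphi\|_\infty.$$
Now average over $a'\in D$ and apply \eqref{e:avg}. It remains to observe that $t^{1/2}\rho^n\lesssim\ell^{1/2}(n+1)^{1/2}(\rho\,d^{\epsilon/2})^n$.
\end{proof}

\begin{corollary}\label{c:first}
We have $\PP_a(\sigma_\ell=k)\lesssim\ell^{-1/2}+\lambda^k$, uniformly in $a$, $k$ and $\ell$.
\end{corollary}

\begin{proof}
We may assume $S\neq\varnothing$. On $\{\sigma_\ell=k\}$ we have $\psi_{S,\ell}(x_k)=1$. Apply Proposition \ref{p:stopped} to $\psi_{S,\ell}$ with $n=k$, and use \eqref{e:cutoff} and \eqref{e:atom}.
\end{proof}

\subsection*{The exceptional set}
Call $E$ \emph{backward invariant} if $f^{-1}(E)\subset E$.

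\begin{proposition}\label{p:exc}
There is a largest finite backward invariant set $\cE$. If it is non-empty, it contains a periodic critical value. Every point of $B\setminus\cE$ is transient.
\end{proposition}

\begin{proof}
We use the above results with $S=B$, for which the transience assumption is vacuous. Let $\sigma$ be the first time at which the chain is in $B$. For fixed $a$ and $k$ there are finitely many paths of length $k$, so $\{\sigma=k\}=\{\sigma_\ell=k\}$ for $\ell$ large. Corollary \ref{c:first} then gives $\PP_a(\sigma=k)\lesssim\lambda^k$. Hence there is $k_0$ such that $\PP_a(k_0<\sigma<\infty)<1$ for all $a$. It follows that
$$Z:=\{a:\ \PP_a(\sigma<\infty)=1\}\subset\bigcup_{k\leq k_0}f^k(B).$$
In particular, $Z$ is finite.

Next, every non-empty finite backward invariant set $E$ meets $B$. Otherwise, for $a\in E$ and $\ell$ large, we would have $\sigma_\ell=\infty$. Proposition \ref{p:stopped} applied to $\psi_{E,\ell'}$, with $n\to\infty$, would give $1\leq\lp\mu^+,\psi_{E,\ell'}\rp$ for every $\ell'$. This contradicts \eqref{e:atom}.

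So if $E$ is finite and backward invariant, the backward orbit of each of its points meets $B$. As $E$ is finite, the chain started in $E$ reaches $B$ almost surely, that is, $E\subset Z$. The union $\cE$ of all such sets is therefore finite. If $\cE\neq\varnothing$, a minimal non-empty backward invariant subset of $\cE$ consists of periodic points, and it meets $B$.

Finally, let $b\in B$ be recurrent. Its backward orbit is a recurrent class of a countable Markov chain, so each of its points leads to $b$ almost surely. This orbit is thus contained in $Z$. Hence it is finite, and $b\in\cE$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:preimages}]
From now on we take $S=\cE$, as Proposition \ref{p:exc} allows. Let $\|\varphi\|_\infty\leq1$ and $\Lip\varphi\leq1$. Proposition \ref{p:stopped} applied to $1\pm\varphi$ gives
\begin{equation}\label{e:two}
|\Lambda^n\varphi(a)-\lp\mu^+,\varphi\rp|\leq2\,\PP_a(\sigma_\ell<n)+O(\ell^{1/2}\lambda^n).
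\end{equation}
If $\cE=\varnothing$, then $\sigma_\ell=\infty$, and $\ell=1$ yields (2). In general, take $\ell=\lambda^{-n}$. By \eqref{e:two} and Corollary \ref{c:first}, for $0\leq k\leq n$,
\begin{equation}\label{e:main}
|\Lambda^n\varphi(a)-\lp\mu^+,\varphi\rp|\leq2\,\PP_a(\sigma_\ell\leq k)+O\big(\lambda^k+(n+1)\lambda^{n/2}\big).
\end{equation}

We prove (1). Since $\cE$ is backward invariant, $\theta_k(a):=\PP_a(x_k\in\cE)$ increases to the probability $\theta(a)$ of reaching $\cE$. This probability is positive exactly when $a\in\cO$. For fixed $a$ and $k$, we have $\PP_a(\sigma_\ell\leq k)=\theta_k(a)$ for $\ell$ large. Letting first $n$ and then $k$ tend to infinity in \eqref{e:main}, we obtain
$$\limsup_{n\to\infty}|\Lambda^n\varphi(a)-\lp\mu^+,\varphi\rp|\leq2\theta(a).$$
Apply this at each of the finitely many possible values of $x_k$ outside $\cE$. By the Markov property,
$$\limsup_{n\to\infty}\Big|\EE_a\big[\varphi(x_n)\mathbf 1_{\{x_k\notin\cE\}}\big]-(1-\theta_k(a))\lp\mu^+,\varphi\rp\Big|\leq2\,\EE_a\big[\theta(x_k)\mathbf 1_{\{x_k\notin\cE\}}\big]=2(\theta(a)-\theta_k(a)).$$
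The events $\{x_k\notin\cE\}$ and $\{x_n\notin\cE\}$ differ by a set of probability at most $\theta(a)-\theta_k(a)$. Letting $k\to\infty$ shows that $\EE_a[\varphi(x_n)\mathbf 1_{\{x_n\notin\cE\}}]\to(1-\theta(a))\lp\mu^+,\varphi\rp$. As $\mu^+(\cE)=0$, this proves (1).

For (3), fix $0<\epsilon<1$ with $d^\epsilon\leq\lambda^{-1/2}$, and take $k=\lfloor\epsilon n\rfloor$ in \eqref{e:main}. Let $W_n$ be the set of $a$ with $\PP_a(\sigma_\ell\leq k)>0$. By the first bound of Lemma \ref{l:loja}, applied repeatedly to $f^{-1}$, each point of $W_n$ is within distance $O(e^{-\ell/d^k})$ of $\bigcup_{j\leq k}f^j(\cE)$. So $W_n$ is covered by $O(d^n)$ discs of radius $O(\exp(-\lambda^{-n/2}))$. Hence $\limsup W_n$ has Hausdorff dimension zero. For $a$ outside this set, the right-hand side of \eqref{e:main} is $O(\lambda^{\epsilon n}+(n+1)\lambda^{n/2})$ for $n$ large. This gives (3) after increasing $\lambda$.
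\end{proof}

\begin{example}\label{ex:slow}
Let $g$ be a quadratic rational map and let $\Gamma=\{y=x^2\}+\{x=g(y)\}$. Then $d=3$ and $B=\{0,\infty\}$. This correspondence is non-elementary, since $\pi_1^*m$ and $\pi_2^*m$ have different masses on the first component. If $0$ and $\infty$ have infinite orbits under $g$, then $\cE=\varnothing$, although both critical values are fixed.

Now take $g(y)=y+1/y$. Then $\infty\in\cE$, and $\cO$ contains the backward orbit of $\infty$ under $g$, which is dense in the Julia set $K$ of $g$. Choose $\varphi$ smooth with $\varphi=1$ on $\cE$ and $\lp\mu^+,\varphi\rp=0$. By Theorem \ref{t:preimages}, $\Lambda^n\varphi\to\theta>0$ on $\cO$. So, given any sequence $\epsilon_n\to0$, the sets $\bigcup_{n\geq N}\{\Lambda^n\varphi>\epsilon_n\}\cap K$ are open and dense in $K$. Since $K$ is perfect and $\cO$ is countable, Baire's theorem provides $a\notin\cO$ with $\Lambda^n\varphi(a)>\epsilon_n$ for infinitely many $n$.
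\end{example}

\section{Equidistribution of periodic points}

In this section $f$ is non-elementary and $\rho$ is given by Proposition \ref{p:gap}. We start with the total count.

\begin{lemma}\label{l:count}
The number of isolated periodic points of period $n$ is $2d^n+O(\rho^nd^n)$.
\end{lemma}

\begin{proof}
For a holomorphic $1$-form $\alpha$, the form $(f^n)_*\alpha$ is holomorphic and satisfies $|(f^n)_*\alpha|\leq d^nT^n|\alpha|$. So the trace of $(f^n)_*$ on $H^1(X,\mathbb C)$ is $O(\rho^nd^n)$. The Lefschetz formula gives $\Gamma_n\cdot\Delta=2d^n+O(\rho^nd^n)$. If $k_n$ is the multiplicity of $\Delta$ in $\Gamma_n$, then $T^n1\geq k_nd^{-n}$, so $k_n\lesssim\rho^nd^n$. The number we seek is $(\Gamma_n-k_n\Delta)\cdot\Delta$.
\end{proof}

Fix a large integer $n$ and set
$$\eta:=\rho^{n/40},\qquad L:=\eta^{-4},\qquad n_1:=\lfloor n/2\rfloor,\qquad n_2:=n-n_1.$$
Thus $\rho^k\lesssim\eta^{20}$ for $k\in\{n_1,n_2\}$. Let $\mathcal R_n$ be the set of points $\gamma\in Y_n$ at which $\pi_1,\pi_2$ are unramified, $p(\gamma):=\pi_1(\gamma)=\pi_2(\gamma)$ belongs to $\supp\mu^+$, and the multiplier has modulus at least $1/\eta$. Each of them contributes $1$ to the count of Lemma \ref{l:count}. The main point is the following lower bound.

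\begin{proposition}\label{p:lower}
If $0\leq\varphi\leq1$ and $\Lip\varphi\leq1$, then
$$d^{-n}\sum_{\gamma\in\mathcal R_n}\varphi(p(\gamma))\geq\lp\mu^+,\varphi\rp-O(n\eta).$$
\end{proposition}

\subsection*{An adapted covering}
The obstructions to the existence of good inverse branches are recorded by the measure
$$\nu:=\sum_{k\in\{n_1,n_2\}}d^{-k}(\pi_2|_{Y_k})_*\big(\Ram\pi_1+\Ram\pi_2+\pi_1^*\omega\big).$$
By Lemma \ref{l:ram}, its mass is $O(n)$.

\begin{lemma}\label{l:cover}
There are a $1$-Lipschitz function $R:X\to[e^{-L},\eta]$, discs $D_i=D(a_i,r_i)$ with $r_i=R(a_i)/100$ for $1\leq i\leq N$, a partition of unity $(\chi_i)$ and a set of indices $I$ with the following properties, where $\mu_i:=\lp\mu^+,\chi_i\rp$.
\begin{enumerate}
\item $N\leq\eta^{-6}$ and $\|1/R\|_{L^2}\lesssim\eta^{-3}$.
\item $\chi_i$ vanishes outside $2D_i$ and $\Lip\chi_i\lesssim1/r_i$. In particular $\|\nabla\chi_i\|_{L^2}\lesssim1$.
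\item For $i\in I$ we have $\nu(100D_i)\leq\eta$ and $\mu_i>0$. Moreover $\sum_{i\notin I}\mu_i\lesssim n\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
$$r(x):=\max\{t\in[0,\eta]:\ \nu(D(x,t))\leq\eta\}\qquad\text{and}\qquad R:=\max(r,e^{-L}).$$
The inclusion $D(x',t-\dist(x,x'))\subset D(x,t)$ shows that $r$ and $R$ are $1$-Lipschitz. By Vitali's lemma, $X$ is covered by finitely many discs $D_i$ of the required form such that the discs $\frac15D_i$ are disjoint. If $2D_i$ meets $2D_j$, then $r_i$ and $r_j$ are comparable. So the discs $2D_i$ have bounded overlap. We obtain (2) by dividing the functions $\min\{1,(2-\dist(\cdot,a_i)/r_i)^+\}$ by their sum.

Fix $t>0$ and consider the indices with $t\leq R(a_i)<2t$ and $R(a_i)<\eta$. For these, $\nu(D(a_i,2t))>\eta$ by the definition of $r$. The centers $a_i$ are $t/500$-separated, so the discs $D(a_i,2t)$ have bounded overlap. Hence there are $O(n/\eta)$ such indices. There are $O(L)$ dyadic values of $t$ to consider, and $O(\eta^{-2})$ indices with $R(a_i)=\eta$. So $N\lesssim n\eta^{-5}$, which gives $N\leq\eta^{-6}$ for $n$ large. As $\int_{D_i}R^{-2}\omega\lesssim1$, we get (1).

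Let $I$ be the set of $i$ with $R(a_i)>e^{-L}$ and $\mu_i>0$. For $i\in I$ we have $100D_i=D(a_i,r(a_i))$, so $\nu(100D_i)\leq\eta$. By the above count, there are $O(n/\eta)$ indices with $R(a_i)=e^{-L}$. Each of them satisfies $\mu_i\lesssim L^{-1/2}=\eta^2$ by Proposition \ref{p:mu}. This proves (3).
\end{proof}

\subsection*{Contracting inverse branches}

\begin{lemma}\label{l:good}
For $i\in I$ and $k\in\{n_1,n_2\}$, there is a family $\mathcal G_i^k$ of at least $(1-O(\eta))d^k$ inverse branches $\tau$ of $f^k$ on $100D_i$, without critical points, with the following property. If $\tau(4D_i)$ meets $2D_j$ for some $j$, then $\tau(4D_i)$ is contained in $3D_j$ and has diameter $O(\eta^{16}r_j)$.
\end{lemma}

\begin{proof}
We use the bound $\nu(100D_i)\leq\eta$. By Lemma \ref{l:ram}, there are at least $(1-2\eta)d^k$ inverse branches on $100D_i$. At most $\eta d^k$ of them have a critical point, and at most $2\eta d^k$ of them satisfy $\int\tau^*\omega\geq1/2$. We discard these. Next, Proposition \ref{p:gap} and the Cauchy--Schwarz inequality give
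$$d^{-k}\sum_\tau\int_{5D_i}\frac{|\tau'|}{R\circ\tau}\,\omega\leq\int_{5D_i}T^k(1/R)\,\omega\lesssim\rho^k\|1/R\|_{L^2}\,r_i\lesssim\eta^{17}r_i.$$
We discard the $O(\eta d^k)$ branches whose integral exceeds $\eta^{16}r_i$. The remaining ones form $\mathcal G^k_i$.

Let $\tau\in\mathcal G_i^k$. By integration in polar coordinates, there is a disc $D=tD_i$, $4<t<5$, such that the curve $\tau(\partial D)$ has length $O(\eta^{16})$ for the length element $ds/R$. Take a point $z$ on this curve. Since $R\leq2R(z)$ on $D(z,R(z))$, the curve lies in a closed disc $K$ of center $z$ and radius $O(\eta^{16}R(z))$. The set $X\setminus K$ is connected and does not meet $\tau(\partial D)$. As $\tau$ is open, $\tau(D)$ either contains $X\setminus K$ or avoids it. The first case is excluded by $\int\tau^*\omega<1/2$. So $\tau(4D_i)\subset K$. If $K$ meets $2D_j$, then $R(z)\lesssim r_j$ because $R$ is $1$-Lipschitz, and the lemma follows.
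\end{proof}

\subsection*{Closing orbits in two steps}

\begin{proof}[Proof of Proposition \ref{p:lower}]
\emph{Step 1: transition weights.} The discs $D_i$ have radius at least $e^{-L}/100$. By \eqref{e:avg} and Lemma \ref{l:cover}, each $D_i$ contains a point $b_i$ such that
\begin{equation}\label{e:bi}
\sum_{k\in\{n_1,n_2\}}\sum_{j=1}^N|\Lambda^k\chi_j(b_i)-\mu_j|\lesssim NL^{1/2}\eta^{20}\leq\eta.
\end{equation}
For $i\in I$ and $1\leq j\leq N$, define
$$M^k_{ij}:=d^{-k}\sum_{\tau\in\mathcal G_i^k}\chi_j(\tau(b_i))\qquad\text{and}\qquad E^k_{ij}:=(\mu_j-M_{ij}^k)^+.$$
The numbers $\Lambda^k\chi_j(b_i)-M^k_{ij}$ are non-negative, and their sum over $j$ is $1-d^{-k}\#\mathcal G_i^k=O(\eta)$. Together with \eqref{e:bi}, this gives $\sum_jE_{ij}^k\lesssim\eta$. For $i,j\in I$ we have
$$M_{ij}^{n_1}M_{ji}^{n_2}\geq(\mu_j-E_{ij}^{n_1})(\mu_i-E^{n_2}_{ji})\geq\mu_i\mu_j-\mu_iE^{n_1}_{ij}-\mu_jE_{ji}^{n_2}.$$
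Put $\varphi_i:=\inf_{4D_i}\varphi\in[0,1]$. Summing, and using Lemma \ref{l:cover}(3) and $r_i\leq\eta$, we obtain
\begin{equation}\label{e:trace}
\sum_{i,j\in I}\varphi_iM_{ij}^{n_1}M_{ji}^{n_2}\geq\sum_{i,j\in I}\varphi_i\mu_i\mu_j-O(\eta)\geq\lp\mu^+,\varphi\rp-O(n\eta).
\end{equation}

\emph{Step 2: periodic points.} Fix $i,j\in I$. Consider $\tau_1\in\mathcal G_i^{n_1}$ and $\tau_2\in\mathcal G_j^{n_2}$ with $\chi_j(\tau_1(b_i))\,\chi_i(\tau_2(b_j))>0$. By Lemma \ref{l:good}, $\tau_1(4D_i)\subset3D_j$ and $\tau_2(4D_j)\subset3D_i$. So $g:=\tau_2\circ\tau_1$ maps $4D_i$ into $3D_i$. By the Schwarz lemma, it has a fixed point $p\in 3D_i$ which attracts all of $4D_i$. Its image has diameter $O(\eta^{16}r_i)$, so Cauchy's estimate gives $0<|g'(p)|\leq\eta$. The set $\supp\mu^+$ is backward invariant because $f^*\mu^+=d\,\mu^+$, and it meets $2D_i$ because $\mu_i>0$. Hence it contains $p$.

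Let $s_1,s_2$ be the sections defining $\tau_1,\tau_2$, and put $q:=\tau_1(p)$. The pair $(s_1(p),s_2(q))$ is a smooth point of the fiber product of $Y_{n_1}$ and $Y_{n_2}$. It defines a point $\gamma\in Y_n$ with multiplier $1/g'(p)$, and $\gamma\in\mathcal R_n$. The diameter bounds give
\begin{equation}\label{e:weight}
\chi_i(p)\chi_j(q)\geq\chi_j(\tau_1(b_i))\,\chi_i(\tau_2(b_j))-O(\eta^{16}).
\end{equation}
For fixed $(i,j)$, distinct pairs $(\tau_1,\tau_2)$ give distinct points $\gamma$, since two sections which agree at a point coincide.

\emph{Step 3: counting.} For any $\gamma\in Y_n$, let $q(\gamma)$ be the image under $\pi_1$ of its component in $Y_{n_1}$. For the points of Step 2, this is $q$. As $(\chi_i)$ is a partition of unity,
$$\sum_{\gamma\in\mathcal R_n}\varphi(p(\gamma))=\sum_{i,j=1}^N\ \sum_{\gamma\in\mathcal R_n}\varphi(p(\gamma))\,\chi_i(p(\gamma))\,\chi_j(q(\gamma)).$$
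All terms are non-negative. We keep only $i,j\in I$ and, for each such pair, the points constructed in Step 2, of which there are at most $d^n$. By \eqref{e:weight},
$$d^{-n}\sum_{\gamma\in\mathcal R_n}\varphi(p(\gamma))\geq\sum_{i,j\in I}\varphi_iM_{ij}^{n_1}M_{ji}^{n_2}-O(N^2\eta^{16}).$$
Since $N^2\eta^{16}\leq\eta$, the result follows from \eqref{e:trace}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:periodic}]
Proposition \ref{p:lower} with $\varphi=1$ gives $\#\mathcal R_n\geq(1-O(n\eta))d^n$. Applied to $f^{-1}$, it provides at least $(1-O(n\eta))d^n$ regular periodic points of $f$ in $\supp\mu^-$ with multiplier of modulus at most $\eta$. These two families are disjoint. By Lemma \ref{l:count}, each has $(1+O(n\eta))d^n$ elements, and there are only $O(n\eta d^n)$ other isolated periodic points.

Knowing $\#\mathcal R_n$, we apply Proposition \ref{p:lower} to both $\varphi$ and $1-\varphi$ and obtain
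$$d^{-n}\sum_{\gamma\in\mathcal R_n}\varphi(p(\gamma))=\lp\mu^+,\varphi\rp+O(n\eta).$$
The same estimate holds for the sum over $\mathrm{Rep}_n$ and, by symmetry, for $\mathrm{Att}_n$ and $\mu^-$. The theorem follows for any $\lambda$ with $\rho^{1/40}<\lambda<1$, small values of $n$ being absorbed in the constants.
\end{proof}

\section{Necessity of the hypothesis}

\begin{proof}[Proof of Theorem \ref{t:converse}]
If $f$ is non-elementary, (S) and (R) follow from Proposition \ref{p:gap} and Theorem \ref{t:periodic}. Conversely, assume (S) and (R), and suppose that $f$ preserves a probability measure $m$.

\emph{Case 1: $m$ has no atoms.} We have $f^*m=(\pi_1)_*\pi_1^*m=d\,m$, and $m(\cO)=0$ since $\cO$ is countable. Section \ref{s:pre} uses only (S). So Theorem \ref{t:preimages}(1) and dominated convergence give $m=\mu^+$.

By (R), some $f^n$ has an injective inverse branch $g$ with an attracting fixed point $p\in\supp m$. Outside a finite set, $g$ is locally a composition of injective inverse branches of $f$, and these preserve $m$. So $m(g(A))=m(A)$ for all Borel sets $A$ near $p$. For a small disc $D$ around $p$, we get $m(D)=m(g^k(D))\to m(\{p\})=0$. This contradicts $p\in\supp m$.

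\emph{Case 2: $m$ has an atom $b_0$.} Write $m(x)$ for $m(\{x\})$. For every $\gamma\in Y$,
\begin{equation}\label{e:balance}
\deg_\gamma(\pi_1)\,m(\pi_1(\gamma))=\deg_\gamma(\pi_2)\,m(\pi_2(\gamma)).
\end{equation}
Hence the backward orbit $F$ of $b_0$ consists of atoms. Along a backward path, the mass changes only at the finitely many $\gamma$ where $\pi_1$ or $\pi_2$ is ramified. So the masses take finitely many values on $F$, and $F$ is finite.

For $x$ near $b\in F$, put $G(x):=-m(b)\log\dist(x,b)$. By \eqref{e:balance}, the function $G\circ\pi_1-G\circ\pi_2$ is bounded near $\pi_2^{-1}(F)$. Thus, near $F$, each backward step changes $G$ by a bounded amount. Let $\kappa:=2\max_Fm/\min_Fm$. For fixed $n$ and $\ell$ large, it follows that $f^{-n}(D(b_0,e^{-\kappa\ell}))$ lies within distance $e^{-\ell}$ of $F$. In other words, $\Lambda^n\psi_{F,\ell}=1$ on $D(b_0,e^{-\kappa\ell})$. By \eqref{e:avg} and \eqref{e:cutoff},
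$$1-\lp\mu^+,\psi_{F,\ell}\rp\lesssim(\kappa\ell)^{1/2}\rho^n\ell^{-1/2}=\kappa^{1/2}\rho^n,$$
with a constant independent of $n$ and $\ell$. Letting $\ell\to\infty$, using \eqref{e:atom}, and then letting $n\to\infty$, we reach a contradiction.
\end{proof}

\begin{thebibliography}{dTDK}

\bibitem[Bel]{Bel} J. Bella\"iche, \emph{On self-correspondences on curves}, arXiv:2004.09689.

\bibitem[BD]{BD} J.-Y. Briend and J. Duval, \emph{Exposants de Liapounoff et distribution des points p\'eriodiques d'un endomorphisme de $\mathbb{CP}^k$}, Acta Math. 182 (1999).

\bibitem[BP]{BP} S. Bullett and C. Penrose, \emph{Mating quadratic maps with the modular group}, Invent. Math. 115 (1994).

\bibitem[CO]{CO} L. Clozel and J.-P. Otal, \emph{Unique ergodicit\'e des correspondances modulaires}, in Essays on geometry and related topics, Monogr. Enseign. Math. 38 (2001).

\bibitem[DK]{DK} B. Deroin and V. Kleptsyn, \emph{Random conformal dynamical systems}, Geom. Funct. Anal. 17 (2007).

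\bibitem[dTDK]{dTDK} H. de Th\'elin, T.-C. Dinh and L. Kaufmann, \emph{Exponential equidistribution of periodic points for endomorphisms of $\mathbb P^k$}, arXiv:2409.19787.

\bibitem[D05]{D05} T.-C. Dinh, \emph{Distribution des pr\'eimages et des points p\'eriodiques d'une correspondance polynomiale}, Bull. Soc. Math. France 133 (2005).

\bibitem[D13]{D13} T.-C. Dinh, \emph{Equidistribution of periodic points for modular correspondences}, J. Geom. Anal. 23 (2013).

\bibitem[DKW]{DKW} T.-C. Dinh, L. Kaufmann and H. Wu, \emph{Dynamics of holomorphic correspondences on Riemann surfaces}, Internat. J. Math. 31 (2020); arXiv:1808.10130.

\bibitem[DS06]{DS06} T.-C. Dinh and N. Sibony, \emph{Distribution des valeurs de transformations m\'eromorphes et applications}, Comment. Math. Helv. 81 (2006).

\bibitem[DS10]{DS10} T.-C. Dinh and N. Sibony, \emph{Equidistribution speed for endomorphisms of projective spaces}, Math. Ann. 347 (2010).

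\bibitem[Fur]{Fur} H. Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963).

\bibitem[Luo]{Luo} M. Luo, \emph{Equidistribution of graphs of holomorphic correspondences}, arXiv:2405.13838.

\bibitem[Lyu]{Lyu} M. Lyubich, \emph{Entropy properties of rational endomorphisms of the Riemann sphere}, Ergodic Theory Dynam. Systems 3 (1983).

\bibitem[Mat]{Mat} V. Matus de la Parra, \emph{Equidistribution for matings of quadratic maps with the modular group}, Ergodic Theory Dynam. Systems 44 (2024); arXiv:2202.06910.

\bibitem[Mos]{Mos} J. Moser, \emph{A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. 20 (1971).

\bibitem[Sha]{Sha} Y. Shalom, \emph{Explicit Kazhdan constants for representations of semisimple and arithmetic groups}, Ann. Inst. Fourier 50 (2000).

\end{thebibliography}

\end{document}
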